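# Rows and columns: a short proof of the dynamical characterization of finite definable Ramsey degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński, Lee and Moconja characterized separately finite definable Ramsey degree of a 0-dimensional ambit in terms of elements of Ellis semigroups with finite image. We give a short proof by attaching an array to each element of the Ellis semigroup. The Ramsey degree is the least number of distinct rows in such an array, and the size of the image is the number of distinct columns. The theorem follows because an array over a finite alphabet has finitely many distinct rows if and only if it has finitely many distinct columns.

## 1. The theorem

Let a group $G$ act by homeomorphisms on a compact Hausdorff space $X$. The *Ellis semigroup* $E(X)$ is the closure in $X^X$ of the maps $x\mapsto gx$, which we also denote by $g$. Thus $E(X)$ is compact, $G$ is dense in it, and each evaluation $\eta\mapsto\eta x$ is continuous. An *ambit* is a flow with a distinguished point $x_0$ whose orbit is dense.

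We write $[P]\in\{0,1\}$ for the truth value of $P$. All sizes are taken in $\mathbb N\cup\{\infty\}$.

Let $S\subseteq X$, and let $\Sigma$ be a family of clopen subsets of $X$. Each finite $F\subseteq S\times\Sigma$ defines a colouring

$$
c_F\colon G\to 2^F,\qquad c_F(g)=\big([y\in gU]\big)_{(y,U)\in F}.
$$

Up to repeated coordinates, these are the *$S$-definable $\Sigma$-colourings* of [KLM26]. The *Ramsey degree* $d(S,\Sigma)$ is the least $l\ge1$ with the following property:

> for all finite $F\subseteq S\times\Sigma$ and finite $A\subseteq G$, there is $h\in G$ with $|c_F[hA]|\le l$.

If there is no such $l$, put $d(S,\Sigma)=\infty$.

Let $X_\Sigma$ be the Stone space of the Boolean algebra generated by the sets $gU$, for $g\in G$ and $U\in\Sigma$. The factor map $\pi_\Sigma\colon X\to X_\Sigma$ identifies two points exactly when they lie in the same sets $gU$. In [KLM26], $X_\Sigma$ and $\pi_\Sigma[S]$ are written $S_\Delta(X)$ and $S_\Delta(S)$, where $\Delta=\{GU:U\in\Sigma\}$.

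The main result of [KLM26], Theorem 3.17 there, is the following.

**Theorem 1 (Krupiński–Lee–Moconja).** *Let $(G,X,x_0)$ be a 0-dimensional ambit and let $S\subseteq X$. The following are equivalent.*

1. *$X$ has separately finite $S$-definable Ramsey degree, that is, $d(S,\Sigma)<\infty$ for every finite $\Sigma$.*
2. *For every finite $\Sigma$, some $\eta\in E(X_\Sigma)$ maps $\pi_\Sigma[S]$ onto a finite set.*

### Previous proofs

The same authors first proved the version for first-order theories [KLM22, Theorem 3.20]. The proof in [KLM26] simplifies that argument, and I know of no other.

That proof treats the two implications separately. For (1)⇒(2), it takes a subnet limit $\eta$ of Ramsey witnesses and supposes that the image is infinite. It then applies the infinite Ramsey theorem to the sets separating points of the image, transfers a large finite configuration back to a member of the net, and reaches a contradiction through an injection into a power set. For (2)⇒(1), it uses a second approximation argument and a second count.

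### What is new

We prove an exact formula for $d(S,\Sigma)$ by one chain of equivalences (Lemma 2). The two implications of Theorem 1 then become a single observation, applied to an array and to its transpose. Ramsey's theorem, the net of witnesses, the transfer of configurations and the argument by contradiction are no longer needed. The proof works for each $\Sigma$ separately and gives sharp bounds in both directions.

Compactness arguments of this kind are standard in the subject [KPT05], and counting patterns is already part of the original proof. In particular, the second inequality in (∗) below corresponds to the bound in the proof of (2)⇒(1) in [KLM26].

**Section 2 is the complete proof.** It uses only the three properties of $E(X)$ listed in the first paragraph. Section 3 derives the main consequences and companion results of [KLM26] from the same formula. Section 4 proves sharpness and answers a question of [KLM26].

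## 2. The proof

For $\eta\in E(X)$, let $M_\eta$ be the array with rows indexed by $a\in G$, columns indexed by $y\in S$, and entries

$$
M_\eta(a,y)=\big([\eta y\in aU]\big)_{U\in\Sigma}\in 2^\Sigma .
$$

Each row is an element of $2^{S\times\Sigma}$. Let $r(\eta)$ be the number of distinct rows.

**Lemma 2.** *For every $S$ and every $\Sigma$, finite or not,*

$$
d(S,\Sigma)=\min_{\eta\in E(X)}r(\eta).
$$

*Proof.* Fix an integer $l\ge1$. For finite $A\subseteq G$ and finite $F\subseteq S\times\Sigma$, let $K(A,F)$ be the set of $\eta$ for which the rows of $M_\eta$ indexed by $A$ have at most $l$ distinct restrictions to $F$. This set is clopen, since it depends on finitely many clopen conditions $\eta y\in aU$. It shrinks as $A$ and $F$ grow.

Since $h^{-1}y\in aU$ if and only if $y\in haU$, row $a$ of $M_{h^{-1}}$ restricted to $F$ is $c_F(ha)$. Hence

$$
\begin{aligned}
d(S,\Sigma)\le l
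&\iff \text{every }K(A,F)\text{ meets }G &&\text{(definition)}\\
&\iff \text{every }K(A,F)\text{ is nonempty} &&\text{(density)}\\
&\iff \textstyle\bigcap_{A,F}K(A,F)\ne\emptyset &&\text{(compactness)}\\
&\iff r(\eta)\le l\text{ for some }\eta.
\end{aligned}
$$

The last step holds because any $l+1$ distinct rows are already distinct on some finite $F$. ∎

*Proof of Theorem 1.* Fix $\Sigma$ of finite size $k$. Column $y$ of $M_\eta$ lists the sets $aU$ that contain $\eta y$. So the number of distinct columns is

$$
m(\eta)=|\pi_\Sigma[\eta S]|.
$$

An array over $q$ letters with $n$ distinct rows has at most $q^n$ distinct columns, because a column is determined by its entries in $n$ representative rows. Applying this to $M_\eta$ and to its transpose gives

$$
m(\eta)\le 2^{k\,r(\eta)},\qquad r(\eta)\le 2^{k\,m(\eta)}. \tag{$*$}
$$

By Lemma 2, $d(S,\Sigma)$ is therefore finite if and only if $\pi_\Sigma[\eta S]$ is finite for some $\eta\in E(X)$.

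Replacing $X$, $S$ and the members of $\Sigma$ by their images under $\pi_\Sigma$ does not change any colouring $c_F$. We may thus take $X=X_\Sigma$ and $\pi_\Sigma=\mathrm{id}$. The equivalence just proved is then (1)⇔(2) for this $\Sigma$. ∎

## 3. Consequences

Now let $X$ be 0-dimensional, let $\mathcal B$ be its algebra of clopen sets, and put $E=E(X)$. We use the following standard facts [Gla76; Rze18, Appendix A].

- $E$ is a semigroup under composition, and each map $p\mapsto pq$ is continuous.
- $E$ acts on each factor $f\colon X\to Y$ by $pf(x)=f(px)$, continuously in $p$.
- $E$ has a minimal left ideal $L$. It is compact, and $L=Ep$ for every $p\in L$.
- $L$ contains an idempotent $u$, and $H=uL$ is a group with identity $u$, called the *Ellis group*.
- $H$ is quasi-compact in the *$\tau$-topology*. In this topology, the closure of $B\subseteq H$ consists of the elements of $H$ of the form $\lim g_ib_i$, where $g_i\in G$, $g_i\to u$ and $b_i\in B$.

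### Fixed points and minimal ideals

For $\Sigma=\mathcal B$, row $a$ of $M_\eta$ records exactly the map $y\mapsto a^{-1}\eta y$ on $S$. So Lemma 2 shows that

$$
d(S,\mathcal B)=1\iff\text{some }\eta\in E\text{ maps }S\text{ into the fixed points of }G.
$$

This is the characterization of the $S$-definable Ramsey property in [KLM26, Proposition 3.3].

For $S=X$, every element of $L$ attains the minimum in Lemma 2, for all $\Sigma$ at once. To state this, define a continuous map

$$
\rho_\Sigma\colon E\to 2^{X\times\Sigma},\qquad \rho_\Sigma(p)(x,U)=[px\in U].
$$

**Corollary 3.** *Let $S=X$. For every $\Sigma\subseteq\mathcal B$ and every $p\in L$,*

$$
d(X,\Sigma)=r(p)=|\rho_\Sigma[L]|.
$$

*Proof.* Write $\rho=\rho_\Sigma$ and let $\eta\in E$. Row $a$ of $M_\eta$ is $\rho(a^{-1}\eta)$. Since $\rho[G\eta]$ is dense in $\rho[E\eta]$ and finite sets are closed, $r(\eta)=|\rho[E\eta]|$. In particular, $r(p)=|\rho[L]|$.

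For $\theta\in E$ we have $\rho(\theta p)(x,U)=\rho(\theta)(px,U)$, so $\rho(\theta)$ determines $\rho(\theta p)$. As $L=E\eta p$, it follows that $r(p)\le r(\eta)$. Now apply Lemma 2. ∎

This is an analogue of known descriptions of Ramsey degrees of Fraïssé classes [MP15, Zuc16]. It gives two further results of [KLM26].

- Since $\rho_{\mathcal B}$ is injective, $d(X,\mathcal B)=|L|$. Thus $X$ has jointly finite externally definable Ramsey degree if and only if $L$ is finite [KLM26, Proposition 3.27].
- Suppose $\mathcal B=\bigcup_{n\in\mathbb N}\Sigma_n$, with every $d(X,\Sigma_n)$ finite. Then the maps $\rho_{\Sigma_n}$ embed the compact space $L$ in a countable product of finite sets, so $L$ is metrizable [KLM26, Corollary 3.31].

### Profiniteness

The next result is [KLM26, Corollaries 3.19 and 3.21]. Letting the Ellis group act on a finite image is an idea from [KNS19]; see also [KLM22, Fact 2.1]. The proof below avoids the theorem on inverse limits of Ellis groups and the homogeneous-space representation used in [KLM26].

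**Corollary 4.** *Suppose $d(X,\Sigma)<\infty$ for every finite $\Sigma$. Then:*

(a) *$H$ is profinite in the $\tau$-topology;*

(b) *every distal minimal factor $Y$ of $X$ is an inverse limit of finite flows.*

*Proof.* Let $\Sigma$ range over the finite subsets of $\mathcal B$. By Corollary 3 and (∗), the set $Z_\Sigma=uX_\Sigma=\pi_\Sigma[uX]$ is finite. The group $H=uL$ maps $Z_\Sigma$ into itself and $u$ fixes it pointwise, so $H$ acts on it by permutations.

Let $P_\Sigma$ be the set of $p\in E$ that fix $Z_\Sigma$ pointwise. These sets are closed and shrink as $\Sigma$ grows. Since clopen sets separate the points of $X$,

$$
\bigcap_\Sigma P_\Sigma=\{p\in E:pu=u\}. \tag{$**$}
$$

(a) By (∗∗), the homomorphism $\varphi\colon H\to\prod_\Sigma\operatorname{Sym}(Z_\Sigma)$ is injective.

Let $z,z'\in Z_\Sigma$. If $g_i\to u$ and $b_iz=z'$ for all $i$, then $g_ib_iz\to uz'=z'$. Hence the finitely many fibres of $H\to\operatorname{Sym}(Z_\Sigma)$ are $\tau$-closed, and $\varphi$ is continuous. Since $H$ is quasi-compact and the product is Hausdorff, $\varphi$ is a homeomorphism onto a closed subgroup of a product of finite groups.

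(b) By distality, every element of $E$ acts injectively on $Y$. So the idempotent $u$ acts as the identity, and each $p\in E$ acts on $Y$ as $upu\in H$ does. By minimality, $H$ is then transitive on $Y$.

The kernel $N_\Sigma=H\cap P_\Sigma$ of the action on $Z_\Sigma$ is normal and of finite index in $H$. If $p\in P_\Sigma$, then $upu\in N_\Sigma$, so each orbit $N_\Sigma y=P_\Sigma y$ is closed. These orbits thus form a finite clopen partition of $Y$. It is permuted by $H$, and hence by $G$, so $Y/N_\Sigma$ is a finite factor of $Y$.

These factors separate points. Indeed, suppose $y'\in P_\Sigma y$ for all $\Sigma$. Compactness gives $p\in\bigcap_\Sigma P_\Sigma$ with $y'=py$, and (∗∗) gives $y'=puy=uy=y$. The natural map $Y\to\varprojlim Y/N_\Sigma$ is therefore continuous, equivariant and injective, with dense image. By compactness it is an isomorphism. ∎

## 4. Sharpness, and a question of Krupiński, Lee and Moconja

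Let $k\ge1$ and $Q=\{0,1\}^k$. Let $G=\mathbb Z$ act on $X=Q^{\mathbb Z}$ by $(ax)(j)=x(j-a)$. Choose $x_0$ containing every finite word, so that $(G,X,x_0)$ is a 0-dimensional ambit. Let $\Sigma$ consist of the $k$ sets $\{x:x(0)_i=1\}$. Then $X=X_\Sigma$ and $M_\eta(a,y)=(\eta y)(a)$.

If $S$ is a finite set of periodic points, the shifts have only finitely many restrictions to $S$, so every $\eta\in E$ agrees on $S$ with a shift. Hence $m(\eta)=|S|$ for every $\eta$, and $r(\eta)=d(S,\Sigma)$ is the number of distinct tuples $(y(a))_{y\in S}$ with $a\in\mathbb Z$. Two choices of $S$ are extremal.

- If $S$ consists of all points of period dividing $n$, then $d(S,\Sigma)=n$ and $m(\eta)=2^{kn}$.
- If $S$ consists of the $n$ components of a periodic sequence that takes every value in $Q^n$, then $m(\eta)=n$ and $d(S,\Sigma)=2^{kn}$.

So both bounds that (∗) gives between the Ramsey degree and the least size of an image are sharp.

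Since $d(S,\Sigma)$ is monotone in $S$, the first choice also shows that $d(X,\Sigma)=\infty$. On the other hand, $Ex_0=X$, so some $\eta$ sends $x_0$ to a constant sequence. As $\mathbb Z$ is abelian, $\eta$ commutes with the shifts and sends all of $Gx_0$ to that fixed point. Lemma 2 gives $d(Gx_0,\mathcal B)=1$.

Thus the full shift has the definable Ramsey property but does not have separately finite externally definable Ramsey degree. This answers [KLM26, Question 3.38], and its strengthening at the end of Section 5 of that paper, in the negative, as the authors expected.

## References

[Gla76] S. Glasner, *Proximal Flows*, Lecture Notes in Mathematics 517, Springer, 1976.

[KLM22] K. Krupiński, J. Lee and S. Moconja, *Ramsey theory and topological dynamics for first order theories*, Trans. Amer. Math. Soc. 375 (2022); arXiv:1912.10527.

[KLM26] K. Krupiński, J. Lee and S. Moconja, *Ramsey theory and topological dynamics of 0-dimensional flows*, arXiv:2609.25132 (2026).

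[KNS19] K. Krupiński, L. Newelski and P. Simon, *Boundedness and absoluteness of some dynamical invariants in model theory*, J. Math. Log. 19 (2019), 1950012.

[KPT05] A. S. Kechris, V. G. Pestov and S. Todorčević, *Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups*, Geom. Funct. Anal. 15 (2005), 106–189.

[MP15] M. Müller and A. Pongrácz, *Topological dynamics of unordered Ramsey structures*, Fund. Math. 230 (2015); arXiv:1401.7766.

[Rze18] T. Rzepecki, *Bounded Invariant Equivalence Relations*, PhD thesis, University of Wrocław, 2018.

[Zuc16] A. Zucker, *Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1404.5057.
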